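\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\FOT}{\mathbf{FOT}}
\newcommand{\FOTd}{\mathbf{FOT}^{\downarrow}}
\newcommand{\FOTu}{\mathbf{FOT}^{\cup}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Inc}{\mathbf{Inc}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gd}{\mathsf{G}^{\downarrow}}
\newcommand{\dep}{{=}}
\newcommand{\wn}{\mathop{\dot\sim}}
\newcommand{\wi}{\multimap}
\newcommand{\Eo}{\exists^1}
\newcommand{\Ao}{\forall^1}
\newcommand{\To}{\Rightarrow}
\newcommand{\tp}[1]{\mathsf{#1}}

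\title{Complete calculi for all elementary consequences in team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two sequent calculi for team semantics. The first is complete for arbitrary sets of existential second-order premises and universal second-order conclusions. The second does the same within the downward closed language. Their restrictions axiomatize all elementary consequences of dependence, independence and inclusion logic, when these are enriched with weak logical constants. They also axiomatize, without auxiliary relation symbols, the logics $\FOT$ and $\FOTd$ of Kontinen and Yang and a logic $\FOTu$ that captures the union closed elementary team properties. The range of conclusions is optimal: a formula of one of the three enriched logics admits a completeness theorem with countable countermodels if and only if it is elementary.
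\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far G\"odel's completeness theorem extends to the main logics based on team semantics, and we give calculi that reach this limit.

In team semantics \cite{Hod}, a formula is evaluated on a set of assignments, so an open formula defines a property of relations. Dependence logic $\D$ \cite{Vaa}, independence logic $\Ind$ \cite{GV} and inclusion logic $\Inc$ \cite{Gal} define existential second-order (ESO) properties, and none of them is effectively axiomatizable. Their consequences in first-order syntax were axiomatized in \cite{KV13}, \cite{Han} and \cite{YInc}, respectively. First-order formulas, however, define only \emph{flat} team properties, those that can be checked one assignment at a time. Many more properties are \emph{elementary}, that is, definable by a first-order sentence about the team viewed as a relation. Yang \cite{YNeg} extended the completeness theorems for $\D$ and $\Ind$ to such conclusions, by a rule whose side condition is undecidable.

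Kontinen and Yang \cite{KY} introduced a logic $\FOT$ that captures the elementary team properties, and a logic $\FOTd$ that captures the downward closed ones. They axiomatized $\FOT$ with the help of a rule that introduces a new relation symbol. They also gave an effective system for the combined logic $\D\oplus\FOTd$. The conclusions covered by its completeness theorem are all equivalent to first-order formulas, so the theorem does not cover $\FOTd$ itself. They asked for a simplification of the rule just mentioned, a larger class of conclusions, a system for models of any size, an analogous result for $\Ind$, and a logic for the union closed elementary properties. Their strong completeness theorems assume countably many free variables; this can be removed by the compactness theorem of Puljuj\"arvi and Quadrellaro \cite{PQ}. In the negative direction, adding intuitionistic implication to $\FOT$ makes validity as hard as in full second-order logic \cite{EK}. Inquisitive first-order logic is likewise not axiomatizable \cite{CK}, although its classical antecedent fragment is \cite{Gri}.

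We answer all five questions. In Sections \ref{sec:prel} and \ref{sec:expr} we define classes $\Sigma$ and $\Pi$ that capture the ESO and the universal second-order (USO) team properties, classes $\Sigma^\downarrow=\D\oplus\FOTd$ and $\Pi^\downarrow$ that capture the downward closed ones, and a logic $\FOTu$ that captures the union closed elementary ones. By a \emph{standard pair} $(L,E)$ we mean one of
\[
(\Ind\oplus\FOT,\ \FOT),\qquad(\D\oplus\FOTd,\ \FOTd),\qquad(\Inc\oplus\FOTu,\ \FOTu).
\]

\begin{theorem}\label{main}
There are sound sequent calculi $\G$ and $\Gd$, each given by finitely many effective schemes, with the following properties. Here $\Gamma$ is a set of any cardinality.
\begin{enumerate}
\item If $\Gamma\subseteq\Sigma$ and $\theta\in\Pi$, then $\Gamma\models\theta$ iff $\Gamma\vdash_{\G}\theta$.
\item If $\Gamma\subseteq\Sigma^\downarrow$ and $\theta\in\Pi^\downarrow$, then $\Gamma\models\theta$ iff $\Gamma\vdash_{\Gd}\theta$. Every formula of $\Gd$ is downward closed.
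\item Let $(L,E)$ be a standard pair, $\Gamma\subseteq L$, $\theta\in E$ and $\Gamma\models\theta$. Then $\theta$ has a derivation from $\Gamma$ that consists of formulas of $L$, and even of formulas of $E$ if $\Gamma\subseteq E$.
\end{enumerate}
The derivations need no new non-logical symbols except constants that serve as eigenvariables.
\end{theorem}

That these consequence relations are recursively enumerable already follows by translation into first-order logic. The content of the theorem is that a few rules inside the team language suffice. We prove it in Sections \ref{sec:G} and \ref{sec:Gd} by Henkin constructions in which fresh team variables do the work of relation symbols. The normal forms and game approximations of \cite{KV13,Han,KY} are not used. A different kind of completeness theorem, relative to general models, is due to Galliani \cite{Gal2}.

Section \ref{sec:lim} proves the converse. A formula of $L$ admits a completeness theorem with countable countermodels only if it is equivalent to a formula of $E$ (Theorem \ref{optimal}). We also show that this converse is false without the word ``countable''.

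\section{Preliminaries}\label{sec:prel}

Models are nonempty and may have just one element. Every vocabulary has equality and infinitely many constants set aside as \emph{parameters}. Sans-serif letters denote tuples, $c,d,e$ denote closed terms, and $\alpha,\beta$ denote first-order formulas. We write $\alpha\supset\beta$ for $\neg(\alpha\wedge\neg\beta)$, $\tp t=\tp t'$ for the conjunction of the componentwise equalities, and $\tp t\neq\tp t'$ for its negation. Formulas are identified up to renaming of bound variables.

The \emph{basic} formulas $b$ are the first-order formulas and the atoms $\tp t\subseteq\tp t'$, $\dep(\tp t,\tp t')$ and $\tp t\perp\tp t'$, where $\tp t,\tp t'$ are tuples of terms. The full language is built from them with the \emph{weak} constants $\wedge,\sqcup,\wi,\wn,\Eo,\Ao$ and the \emph{strong} constants $\vee,\exists,\forall,\to$. A first-order formula always counts as basic.

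For a team $X$ of a model $M$, put $X[\tp t]=\{s(\tp t)\mid s\in X\}$. We write $X\models\phi$ for $M\models_X\phi$. The semantics is that of \cite{KY}, with the implication of \cite{AV}:
\begin{itemize}
\item $X\models\alpha$ iff every $s\in X$ satisfies $\alpha$.
\item $X\models\tp t\subseteq\tp t'$ iff $X[\tp t]\subseteq X[\tp t']$; $X\models\dep(\tp t,\tp t')$ iff $s(\tp t)$ determines $s(\tp t')$ for $s\in X$; and $X\models\tp t\perp\tp t'$ iff $X[\tp t\tp t']=X[\tp t]\times X[\tp t']$.
\item On nonempty teams, $\wedge,\sqcup,\wi,\wn$ are Boolean conjunction, disjunction, implication and negation. The empty team satisfies $\wn\phi$ and $\phi\wi\psi$.
\item $X\models\Eo x\phi$ (resp.\ $\Ao x\phi$) iff $\{s(m/x)\mid s\in X\}\models\phi$ for some (resp.\ all) $m\in M$.
\item $X\models\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
\item $X\models\exists x\phi$ iff $\{s(m/x)\mid s\in X,\ m\in F(s)\}\models\phi$ for some $F\colon X\to\wp(M)\setminus\{\emptyset\}$.
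\item $X\models\forall x\phi$ iff $X(M/x)=\{s(m/x)\mid s\in X,\ m\in M\}\models\phi$.
\item $X\models\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$.
\end{itemize}

Whenever we attach a tuple $\tp v$ to a formula or a tuple of terms, it is a nonempty tuple of distinct variables that includes the free ones. We use the following standard properties without comment. The empty team satisfies every formula. Whether $X\models\phi(\tp v)$ depends only on $X[\tp v]$ (\emph{locality}), and $\phi(\tp y/\tp v)$ expresses the same property of $X[\tp y]$. Giving $x$ the constant value $c^M$ has the same effect as substituting $c$ for $x$.

Define two classes by simultaneous recursion:
\begin{align*}
\Sigma&::=b\mid\Sigma\wedge\Sigma\mid\Sigma\sqcup\Sigma\mid\Pi\wi\Sigma\mid\wn\Pi\mid\Eo x\Sigma\mid\Ao x\Sigma\mid\forall x\Sigma\mid\exists x\Sigma\mid\Sigma\vee\Sigma,\\
\Pi&::=b\mid\Pi\wedge\Pi\mid\Pi\sqcup\Pi\mid\Sigma\wi\Pi\mid\wn\Sigma\mid\Eo x\Pi\mid\Ao x\Pi\mid\forall x\Pi\mid\Sigma\to\Pi.
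\end{align*}
Let $L^\downarrow$ consist of the formulas without $\subseteq,\perp,\wn,\wi$. These are downward closed. Put $\Sigma^\downarrow=\Sigma\cap L^\downarrow$ and $\Pi^\downarrow=\Pi\cap L^\downarrow$. Thus $\Sigma^\downarrow$ is the $\to$-free part of $L^\downarrow$, which is the logic $\D\oplus\FOTd$ of \cite{KY}.

The logic $\FOT$ is generated from first-order atoms and inclusion atoms by the weak constants. Unlike \cite{KY}, we take $\wi$ as primitive and allow terms in inclusion atoms; neither changes the expressive power. The logic $\FOTd$ is generated by $\wedge,\sqcup,\Eo,\Ao$ from the quantifier-free first-order formulas in $\neg$ and $\wedge$. Finally, $\Ind\oplus\FOT$ is generated by $\wedge,\sqcup,\Eo,\Ao,\vee,\exists,\forall$ from the formulas that are built from basic ones by weak constants.

We need one result from model theory.

\begin{fact}[\cite{BS}]\label{resp}
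Every model in a finite vocabulary is elementarily equivalent to a countable (possibly finite) recursively saturated one. If $M$ is such a model, $\tp m$ is a tuple from $M$, and a first-order sentence $\psi(\tp m)$ in a larger vocabulary is consistent with $\mathrm{Th}(M,\tp m)$, then $M$ has an expansion satisfying $\psi(\tp m)$.
\end{fact}

\section{Characterizing team properties}\label{sec:expr}

A formula $\phi(\tp v)$ defines the property $\{X[\tp v]\mid X\models\phi\}$. We consider only properties that contain the empty relation. Such a property is \emph{elementary}, \emph{ESO} or \emph{USO} if, on nonempty relations, it is defined by a sentence of the corresponding kind with an extra relation symbol $R$. A class of formulas \emph{captures} a class of properties if it defines exactly those properties. By \cite[Theorems 3.1 and 3.2, Corollary 3.7]{KY}, $\FOT$ captures the elementary properties and $\FOTd$ the downward closed elementary ones; the proofs do not depend on the size of the model.

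\begin{theorem}\label{sigmapi}
$\Sigma$ captures the ESO properties and $\Pi$ the USO properties. The classes $\Sigma^\downarrow$ and $\Pi^\downarrow$ capture the downward closed ones among these.
\end{theorem}
\begin{proof}
The upper bounds follow by writing out the semantic clauses. Weak quantifiers become first-order quantifiers, which can be moved past second-order ones by raising arities. The translations are effective.

Every ESO property is definable with inclusion and exclusion atoms \cite{Gal}, hence in $\Sigma$. Every downward closed ESO property is definable in $\D$ \cite{KV09}. (On one-element models these properties are given by first-order sentences, so that case can be added with $\sqcup$.) Applying $\wn$ gives the claim for $\Pi$.

Now let $\mathcal P$ be downward closed and USO. We code functions by dependence atoms in an antecedent, as in \cite{YInt}. The nonempty relations outside $\mathcal P$ are defined by an ESO sentence. By downward closure we may replace $R$ in it by an existentially quantified nonempty subrelation of $R$, so that $R$ occurs only positively. Replace the quantified relations by functions (on one-element models, by a finite disjunction), and the functions by their graphs $G_1,\dots,G_k$. Rewrite $\neg G_j\tp xy$ as $\exists y'(G_j\tp xy'\wedge y\ne y')$. We obtain a first-order sentence $\delta$, positive in $R$ and the $G_j$ and asserting that the $G_j$ are total, such that for nonempty $A$,
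\[
A\notin\mathcal P\iff (M,A,G_1,\dots,G_k)\models\delta\text{ for some partial functions }G_1,\dots,G_k.
\]
In the negation normal form of $\neg\delta$, replace $\vee,\exists,\forall$ by $\sqcup,\Eo,\Ao$, replace $\neg R\tp t$ by $\tp v\neq\tp t$, and replace $\neg G_j\tp t$ by $\tp x_jy_j\neq\tp t$, using new variables. The result $\theta\in\FOTd$ fails in a nonempty team $Z$ iff $(M,Z[\tp v],Z[\tp x_1y_1],\dots,Z[\tp x_ky_k])\models\delta$. We claim that $\mathcal P$ is defined by
\[
\forall\tp x_1y_1\dots\forall\tp x_ky_k\Big(\bigwedge_j\dep(\tp x_j,y_j)\to\theta\Big).
\]
If this fails in $X$, some nonempty $Z$ with $Z[\tp v]\subseteq X[\tp v]$ codes partial functions and satisfies $\delta$ in the above sense. By positivity, $X[\tp v]\notin\mathcal P$. Conversely, if $G_1,\dots,G_k$ witness $X[\tp v]\notin\mathcal P$, then $Z=X\times G_1\times\dots\times G_k$ refutes the implication.
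\end{proof}

We turn to properties closed under arbitrary unions. Write $\phi(x/a)$ for the result of replacing a parameter $a$ by a new variable $x$.

\begin{defn}
The \emph{positive} formulas $\pi$ and the formulas $\upsilon$ of $\FOTu$ are given by
\begin{align*}
\pi&::=\alpha_0\mid\tp c\subseteq\tp t\mid\pi\wedge\pi\mid\pi\sqcup\pi\mid\Eo x\,\pi(x/a)\mid\Ao x\,\pi(x/a),\\
\upsilon&::=\alpha\mid\tp t\subseteq\tp t'\mid\pi\mid(\tp c\subseteq\tp t\wi\pi)\mid\upsilon\wedge\upsilon\mid\Ao x\,\upsilon(x/a),
\end{align*}
where $\alpha_0$ is a first-order sentence and $\tp c$ is closed. The logic $\Inc\oplus\FOTu$ is the closure of $\FOTu$ under $\wedge,\vee,\exists,\forall$ and $\phi\mapsto\Ao x\,\phi(x/a)$.
\end{defn}

In each standard pair, $L\subseteq\Sigma$ and $E\subseteq\Sigma\cap\Pi$. The next theorem carries out a suggestion from \cite{KY}. Its substance is the ``myopic'' normal form of Galliani and Hella \cite{GH}, which is dual to a theorem of van Benthem \cite{vB}. We include the short argument.

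\begin{theorem}\label{union}
$\FOTu$ captures the union closed elementary properties, and every formula of $\Inc\oplus\FOTu$ is union closed.
\end{theorem}
\begin{proof}
By induction, a positive formula that holds in a nonempty team holds in every larger team. So it is union closed. So is $\tp c\subseteq\tp t\wi\pi$: if $\tp c\subseteq\tp t$ holds in a nonempty union of teams satisfying this formula, then it holds in a nonempty member, where $\pi$ then holds too. The remaining operations preserve union closure. Formulas of $\FOTu$ are elementary because they use only weak constants.

Conversely, let $\gamma(R)$ define a union closed property, with $\gamma$ true of the empty relation. Let $\Psi$ be the set of first-order formulas $\eta(\tp x)$, positive in $R$, such that $\gamma\wedge R\tp x\models\eta$. Suppose that $(M,A)$ is countable and recursively saturated, and satisfies $\forall\tp x(R\tp x\supset\eta)$ for all $\eta\in\Psi$. Let $\tp m\in A$.

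The sentence $\gamma(S)\wedge S\tp m\wedge\forall\tp x(S\tp x\supset R\tp x)$ is consistent with $\mathrm{Th}(M,A,\tp m)$. Otherwise it would imply a formula without $S$ that is false of $\tp m$, and by Lyndon's interpolation theorem also such a formula that is positive in $R$. Taking $S=R$ shows that this formula is in $\Psi$, a contradiction. By Fact \ref{resp}, $\tp m$ lies in a subrelation of $A$ that satisfies $\gamma$. Hence $A$ satisfies $\gamma$, by union closure.

By compactness, $\gamma$ is equivalent to $\forall\tp x(R\tp x\supset\eta)$ for a single $\eta\in\Psi$. In the negation normal form of $\eta$, replace $\vee,\exists,\forall$ by $\sqcup,\Eo,\Ao$ and $R\tp t$ by $\tp t\subseteq\tp v$, obtaining $\eta'$. Then $\Ao\tp x(\tp x\subseteq\tp v\wi\eta')$ is in $\FOTu$ and defines the property.
\end{proof}

We end the section with compactness, which is due to \cite{KY} for countably many variables and to \cite{PQ} in general. Let $V$ be an infinite set of variables. A family of nonempty relations $R_{\tp v}\subseteq M^{|\tp v|}$, indexed by the tuples of distinct variables from $V$, is \emph{coherent} if $R_{\tp w}$ is the projection of $R_{\tp v}$ whenever the variables of $\tp w$ occur in $\tp v$.

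\begin{lem}\label{coherent}
Let $(R_{\tp v})$ be coherent and put $X=\{s\colon V\to M\mid s(\tp v)\in R_{\tp v}\text{ for all }\tp v\}$. If $V$ is countable, or $(M,(R_{\tp v}))$ is $|V|^+$-saturated, then $X[\tp v]=R_{\tp v}$ for all $\tp v$.
\end{lem}
\begin{proof}
Let $\tp m\in R_{\tp v}$. If $V$ is countable, extend $\tp v\mapsto\tp m$ one variable at a time, using coherence. In the other case, realize the finitely satisfiable type $\{\tp v=\tp m\}\cup\{R_{\tp w}\tp w\}_{\tp w}$.
\end{proof}

\begin{theorem}[Compactness]\label{compact}
If every finite subset of $\Gamma\subseteq\Sigma$ is satisfied by a nonempty team, then so is $\Gamma$. If $\Gamma$ is countable, the model can be taken countable.
\end{theorem}
\begin{proof}
Let $T_\Gamma$ be the first-order theory stating that the relations $R_{\tp v}$ are coherent, together with the first-order matrix of the ESO translation of each $\phi(\tp v)\in\Gamma$. The matrix is written for $R_{\tp v}$, with its own symbols for the quantified relations. This theory is finitely satisfiable. Apply Lemma \ref{coherent} to a countable or a sufficiently saturated model of it.
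\end{proof}

\section{An axiomatization of $\Pi$-consequences of $\Sigma$}\label{sec:G}

A \emph{sequent} $\Gamma\To\Delta$ consists of two finite sets of formulas. It is \emph{valid} if every nonempty team that satisfies all of $\Gamma$ satisfies some member of $\Delta$. For arbitrary $\Gamma$ we write $\Gamma\vdash\theta$ if $\Gamma_0\To\theta$ is derivable for some finite $\Gamma_0\subseteq\Gamma$. A derivation is \emph{within} a class $F$ if all its formulas are in $F$. We write $\phi\Leftrightarrow\psi$ for the two sequents $\phi\To\psi$ and $\psi\To\phi$.

\begin{defn}
The \emph{base calculus} consists of:
\begin{itemize}
\item the axioms $\phi\To\phi$, weakening and cut;
\item the equality axioms $\To c=c$ and $c=d,\phi(c/x)\To\phi(d/x)$, for closed $c,d$;
\item Gentzen's classical left and right rules for the weak constants;
\item the same rules for $\neg,\vee,\exists,\forall$, provided the principal formula is a first-order sentence.
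\end{itemize}
The quantifier rules instantiate with closed terms and use fresh parameters as eigenvariables. For example, the rules for $\Eo$ are
\[
\frac{\Gamma\To\phi(c/x),\Delta}{\Gamma\To\Eo x\phi,\Delta}\qquad\text{and}\qquad
\frac{\Gamma,\phi(a/x)\To\Delta}{\Gamma,\Eo x\phi\To\Delta}\quad(a\text{ not in the conclusion}).
\]
\end{defn}

\begin{defn}
The calculus $\G$ extends the base calculus by the following axioms, in which the displayed bound variables are new:
\begin{align*}
\alpha&\Leftrightarrow\Ao\tp y\big(\tp y\subseteq\tp v\wi\alpha(\tp y/\tp v)\big),\tag{A1}\\
\tp t\subseteq\tp t'&\Leftrightarrow\Ao\tp y(\tp y\subseteq\tp t\wi\tp y\subseteq\tp t'),\tag{A2}\\
\tp c\subseteq\tp t&\Leftrightarrow\Eo\tp y\big(\tp y\subseteq\tp v\wedge\tp c=\tp t(\tp y/\tp v)\big),\tag{A3}\\
&\To\Eo\tp y(\tp y\subseteq\tp v),\tag{A4}\\
\dep(\tp t,\tp t')&\Leftrightarrow\Ao\tp y\tp z\tp z'\big((\tp y\tp z\subseteq\tp t\tp t'\wedge\tp y\tp z'\subseteq\tp t\tp t')\wi\tp z=\tp z'\big),\tag{A5}\\
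\tp t\perp\tp t'&\Leftrightarrow\Ao\tp y\tp z\big((\tp y\subseteq\tp t\wedge\tp z\subseteq\tp t')\wi\tp y\tp z\subseteq\tp t\tp t'\big).\tag{A6}
\end{align*}
It also has five \emph{strong rules}. In them, $\tp v$ is attached to the principal formula, and $u,\tp y,\tp z$ are distinct variables occurring neither in the conclusion nor in $\tp v$. We put $U(\tp v,u)=\Ao y(\tp vy\subseteq\tp vu)$.
\[
\frac{\Gamma,\phi(u/x)\To\Delta}{\Gamma,\exists x\phi\To\Delta}\,\exists\mathsf L\qquad
\frac{\Gamma,U(\tp v,u),\phi(u/x)\To\Delta}{\Gamma,\forall x\phi\To\Delta}\,\forall\mathsf L\qquad
\frac{\Gamma,U(\tp v,u)\To\phi(u/x),\Delta}{\Gamma\To\forall x\phi,\Delta}\,\forall\mathsf R
\]
\[
\frac{\Gamma,\phi\To\Delta\qquad\Gamma,\psi\To\Delta\qquad\Gamma,\ \phi(\tp y/\tp v),\ \psi(\tp z/\tp v),\ \tp y\subseteq\tp v,\ \tp z\subseteq\tp v,\ (\tp v=\tp y\vee\tp v=\tp z)\To\Delta}{\Gamma,\phi\vee\psi\To\Delta}\,{\vee}\mathsf L
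\]
\[
\frac{\Gamma,\ \tp y\subseteq\tp v,\ \phi(\tp y/\tp v)\To\psi(\tp y/\tp v),\Delta}{\Gamma\To\phi\to\psi,\Delta}\,{\to}\mathsf R
\]
\end{defn}

Axioms (A1)--(A6) are variants of equivalences from \cite{KY}. The formula $U(\tp v,u)$ says that $X[\tp vu]=X[\tp v]\times M$. The use of fresh variables and inclusion atoms to represent subteams and universal quantification goes back to \cite{Gal}; see also \cite{Han,YInc}.

\begin{theorem}[Soundness]\label{soundG}
Every sequent derivable in $\G$ is valid.
\end{theorem}
\begin{proof}
The base calculus and the axioms are immediate from the semantics. For a strong rule, let a nonempty team $X$ refute the conclusion. We may assume that its domain avoids the fresh variables. We find a team that refutes a premise and restricts to $X$; by locality, it agrees with $X$ on $\Gamma$ and $\Delta$.

For $\exists\mathsf L$, take the team witnessing the quantifier. For $\forall\mathsf L$ and $\forall\mathsf R$, take $X(M/u)$. For ${\vee}\mathsf L$, let $X=Y\cup Z$ with $Y\models\phi$ and $Z\models\psi$. If $Y$ or $Z$ is empty, then $X$ refutes one of the first two premises. Otherwise take
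\[
X^{Y,Z}=\{s(\tp m/\tp y)(\tp n/\tp z)\mid s\in X,\ \tp m\in Y[\tp v],\ \tp n\in Z[\tp v],\ s(\tp v)\in\{\tp m,\tp n\}\}.
\]
It restricts to $X$, and its projections to $\tp y$ and $\tp z$ are $Y[\tp v]$ and $Z[\tp v]$. So it refutes the third premise. For ${\to}\mathsf R$, let $Y\subseteq X$ satisfy $\phi$ but not $\psi$. Then $Y\neq\emptyset$, and $X^Y=\{s(\tp m/\tp y)\mid s\in X,\ \tp m\in Y[\tp v]\}$ refutes the premise.
\end{proof}

We call the full language, $L^\downarrow$, and the six logics in the standard pairs \emph{fragments}. Each is closed under renaming free variables, substituting closed terms, and passing to instances of immediate subformulas. The next lemma applies to both of our calculi.

Fix a fragment $F$, a countable vocabulary and a countably infinite set $W$ of variables. A \emph{Henkin pair} is a partition $(\Gamma,\Delta)$ of the $F$-formulas with free variables in $W$ such that:
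\begin{itemize}
\item no sequent $\Gamma_0\To\Delta_0$ with $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$ is derivable within $F$;
\item each formula $\Eo x\phi$ or first-order sentence $\exists x\phi$ in $\Gamma$ has an instance $\phi(c/x)$ in $\Gamma$, and dually for $\Ao$ and $\forall$ in $\Delta$.
\end{itemize}

\begin{lem}\label{term}
For every Henkin pair there is a countable model $M$, each of whose elements is the value of a closed term, such that:
\begin{enumerate}
\item membership in $\Gamma$ obeys the classical truth conditions for the weak constants, with $\Eo,\Ao$ ranging over closed terms;
\item a first-order sentence of $F$ is in $\Gamma$ iff it is true in $M$;
\item if $c^M=d^M$, then $\phi(c/x)\in\Gamma$ iff $\phi(d/x)\in\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
This is the usual term model. By the equality axioms, the relation $(c=d)\in\Gamma$ is a congruence on closed terms that respects membership in $\Gamma$. Let $M$ be the quotient, with the relations read off from the atomic sentences in $\Gamma$. The Gentzen rules and the witnesses give (1). They give the same conditions for the constants of first-order sentences, so (2) follows by induction.
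\end{proof}

\begin{theorem}[Weak completeness]\label{weakG}
Let $F$ be the full language or one of $\Ind\oplus\FOT$, $\FOT$, $\Inc\oplus\FOTu$, $\FOTu$. Let $\Gamma_0\subseteq F\cap\Sigma$ be finite and $\theta\in F\cap\Pi$. If $\Gamma_0\To\theta$ is valid, then it is derivable in $\G$ within $F$.
\end{theorem}
\begin{proof}
First note that $F$ contains the right side of (A4), and the right side of any other axiom whose left side it contains. It also contains the new formulas in the premises of a strong rule whose principal formula is in $F$. For the union closed fragments, this holds because the right sides of (A1)--(A4) and the formulas $U(\tp v,u)$ are in $\FOTu$.

Suppose that $\Gamma_0\To\theta$ is not derivable within $F$. Restrict to the symbols of this sequent, countably many parameters and a countably infinite set $W$ of variables. Enumerate $F$, and enlarge the sequent step by step, keeping it underivable. By cut, the next formula $\chi$ can be added to one of the two sides. Suppose that on this side $\chi$ is principal in a quantifier rule with an eigenvariable from the base calculus, or that $\chi$ is not basic and is principal in a strong rule. Apply the rule backwards with fresh symbols, retaining $\chi$, and pass to an underivable premise. The limit is a Henkin pair $(\Gamma,\Delta)$. Let $M$ be its model from Lemma \ref{term}.

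Put $R_{\tp v}=\{\tp c^M\mid(\tp c\subseteq\tp v)\in\Gamma\}$. By (A3) and Lemma \ref{term},
\begin{equation}\label{image}
(\tp c\subseteq\tp t)\in\Gamma\iff\tp c^M=\tp t^M(\tp m)\text{ for some }\tp m\in R_{\tp v}.
\end{equation}
Taking for $\tp t$ a tuple of variables from $\tp v$, and using (A4), we see that $(R_{\tp v})$ is coherent. Lemma \ref{coherent} gives a nonempty team $X$ with $X[\tp v]=R_{\tp v}$ for all $\tp v$.

By \eqref{image}, the equivalence
\begin{equation}\label{truth}
\chi\in\Gamma\iff X\models\chi
\end{equation}
holds for atoms $\tp c\subseteq\tp t$. It holds for first-order sentences too, and by Lemma \ref{term}(1) it passes through the weak constants. Hence it holds for the right sides of (A1), (A2), (A5) and (A6). These axioms are valid, so \eqref{truth} holds for all basic formulas of $F$, and then for $U(\tp v,u)$.

We now show that $X$ satisfies every $\chi\in\Gamma\cap\Sigma$ and no $\chi\in\Delta\cap\Pi$, by induction on the number of logical constants outside basic subformulas. The cases of the weak constants follow from Lemma \ref{term}(1).

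If $\exists x\phi\in\Gamma$, then some $\phi(u/x)$ is in $\Gamma$ and so holds in $X$. The function $s\mapsto\{m\mid s(\tp v)m\in X[\tp vu]\}$ witnesses $X\models\exists x\phi$.

If $\chi=\forall x\phi$, then for some $u$ the formula $\phi(u/x)$ is on the same side as $\chi$, and $U(\tp v,u)\in\Gamma$. Then $X[\tp vu]=X[\tp v]\times M$, so $X\models\chi$ iff $X\models\phi(u/x)$.

Let $\phi\vee\psi\in\Gamma$. If $\phi$ or $\psi$ is in $\Gamma$, we are done by the empty team property. Otherwise $X$ satisfies the five new formulas in the third premise of ${\vee}\mathsf L$. Put $Y=\{s\in X\mid s(\tp v)\in X[\tp y]\}$ and $Z=\{s\in X\mid s(\tp v)\in X[\tp z]\}$. Then $X=Y\cup Z$, $Y[\tp v]=X[\tp y]$ and $Z[\tp v]=X[\tp z]$. So $Y\models\phi$ and $Z\models\psi$.

If $(\phi\to\psi)\in\Delta$, then $X$ satisfies $\tp y\subseteq\tp v$ and $\phi(\tp y/\tp v)$, but not $\psi(\tp y/\tp v)$. The subteam $Y$ defined as before satisfies $\phi$ but not $\psi$.

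Thus $X$ refutes $\Gamma_0\To\theta$.
\end{proof}

In particular, $\FOT$ is axiomatized by the base calculus and (A1)--(A4), with no counterpart of the rule ${\subseteq}\mathsf{wI}_R$ of \cite{KY}.

\section{An axiomatization of $\Pi^\downarrow$-consequences of $\D\oplus\FOTd$}\label{sec:Gd}

The formula $U(\tp v,u)$ is not downward closed, so $\G$ does not restrict to $L^\downarrow$. Instead, we shall keep the strong quantifiers in a prefix during the Henkin construction, and fix the values of their Skolem functions one at a time.

\begin{defn}
The calculus $\Gd$ has the formulas of $L^\downarrow$. It extends the base calculus by the following axioms and rules, where $Q\in\{\exists,\forall\}$ and $\tp v$ is attached to the formula being analysed.
\begin{align*}
\alpha&\Leftrightarrow\Ao\tp y\big(\tp v\neq\tp y\sqcup\alpha(\tp y/\tp v)\big),\tag{Pt}\\
\dep(\tp t,\tp t')&\Leftrightarrow\Ao\tp y\Eo\tp z(\tp t=\tp y\supset\tp t'=\tp z),\tag{Dep}\\
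Qx\Eo y\phi&\To\Eo yQx\phi\qquad(x,y\text{ distinct}),\tag{Swap}\\
\exists x\phi&\To\exists x(\dep(\tp v,x)\wedge\phi)\qquad(x\text{ not in }\tp v),\tag{Choice}\\
\phi\vee\psi&\To\phi,\ \psi,\ \exists\tp y\tp z\big(\phi(\tp y/\tp v)\wedge\psi(\tp z/\tp v)\wedge(\tp v=\tp y\vee\tp v=\tp z)\big),\tag{Split}\\
\phi,\ \phi\to\psi&\To\psi.\tag{MP}
\end{align*}
\[
\frac{\Gamma,\phi\To\psi_1,\dots,\psi_n,\Delta}{\Gamma,Qx\phi\To Qx\psi_1,\dots,Qx\psi_n,\Delta}\,\mathsf{Mon}\qquad
\frac{\Gamma\To\phi(u/x),\Delta}{\Gamma\To\forall x\phi,\Delta}\,\forall\mathsf R^\downarrow
\]
\[
\frac{\Gamma,\phi\To\psi}{\Gamma\To\phi\to\psi}\,{\to}\mathsf I\qquad
\frac{\Gamma,\phi(\tp y/\tp v)\To(\tp y=\tp v\to\psi),\Delta}{\Gamma\To\phi\to\psi,\Delta}\,{\to}\mathsf R^\downarrow
\]
The variables $u,\tp y,\tp z$ are fresh. In $\mathsf{Mon}$, $n\geq0$ and $x$ is not free in $\Gamma,\Delta$. If $\tp t$ is empty, the right side of (Dep) is $\Eo\tp z(\tp t'=\tp z)$.
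\end{defn}

The axiom (Choice) is a form of the dependence introduction rule of \cite{KV13}.

\begin{theorem}[Soundness]\label{soundGd}
Every sequent derivable in $\Gd$ is valid.
\end{theorem}
\begin{proof}
(Pt), (Dep) and (MP) are immediate. (Swap) holds because giving $y$ a constant value commutes with extending a team along $x$. For (Choice), restrict the team to $\tp v$ and shrink the witnessing sets to singletons, using downward closure. For (Split), use the team $X^{Y,Z}$ from the proof of Theorem \ref{soundG}.

For $\mathsf{Mon}$, apply the premise to the extension of $X$ that witnesses $Qx\phi$. For $\forall\mathsf R^\downarrow$, apply it to $X(M/u)$. The rule ${\to}\mathsf I$ is sound because $\Gamma$ is downward closed. For ${\to}\mathsf R^\downarrow$, let $Y\subseteq X$ satisfy $\phi$ but not $\psi$. Then $X^Y\models\phi(\tp y/\tp v)$. The subteam of $X^Y$ defined by $\tp y=\tp v$ has $\tp v$-projection $Y[\tp v]$, so it fails $\psi$.
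\end{proof}

\begin{theorem}[Weak completeness]\label{weakGd}
Let $F$ be $L^\downarrow$, $\D\oplus\FOTd$ or $\FOTd$. Let $\Gamma_0\subseteq F\cap\Sigma^\downarrow$ be finite and $\theta\in F\cap\Pi^\downarrow$. If $\Gamma_0\To\theta$ is valid, then it is derivable in $\Gd$ within $F$.
\end{theorem}
\begin{proof}
Throughout, formulas are in $F$ and derivations are within $F$. Suppose that $\Gamma_0\To\theta$ is not derivable. We may assume $\Gamma_0\neq\emptyset$, by adding $c=c$. Restrict to a countable language as before. Split the variables into two infinite sets, the set $W$ of \emph{outer} variables and the set of \emph{inner} ones, so that all free variables of the sequent are outer. Call a formula outer if its free variables are.

\smallskip\noindent\emph{Step 1: states.}
A \emph{state} is a triple $(\vec Q,\Gamma,\Delta)$. Here $\vec Q=Q_1u_1\dots Q_nu_n$ is a prefix of strong quantifiers on distinct inner variables, $\Gamma$ is a finite nonempty set of formulas whose free inner variables are bound by $\vec Q$, and $\Delta$ is a finite set of outer formulas. The state is \emph{consistent} if $\vec Q\bigwedge\Gamma\To\Delta$ is not derivable. We start with the empty prefix, $\Gamma_0$ and $\{\theta\}$.

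Let $\Xi$ and $\Delta'$ consist of outer formulas. The rules for $\wedge$ and repeated use of $\mathsf{Mon}$ give the derived rule
\begin{equation}\label{under}
\frac{\Xi,\Gamma\To\phi_1,\dots,\phi_k,\Delta'}{\Xi,\vec Q\bigwedge\Gamma\To\vec Q(\bigwedge\Gamma\wedge\phi_1),\dots,\vec Q(\bigwedge\Gamma\wedge\phi_k),\Delta'}.
\end{equation}
In particular, for outer $\chi$ we can derive $\chi,\vec Q\bigwedge\Gamma\To\vec Q(\bigwedge\Gamma\wedge\chi)$, and if $\chi\in\Gamma$ we can derive $\vec Q\bigwedge\Gamma\To\chi$. So outer formulas move freely between $\Gamma$ and the antecedent of the sequent $\vec Q\bigwedge\Gamma\To\Delta$.

Each of the following tasks can be carried out on a consistent state so that it stays consistent.
\begin{enumerate}
\item[(T1)] Add a given outer formula to $\Gamma$ or to $\Delta$. This is possible by cut.

\item[(T2)] Given a derivable sequent $\Gamma'\To\phi_1,\dots,\phi_k$ with $\Gamma'\subseteq\Gamma$, all of whose free inner variables are bound by $\vec Q$, add some $\phi_i$ to $\Gamma$. This is possible by \eqref{under} and cut.

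\item[(T3)] Given $\Eo x\phi\in\Gamma$, add $\phi(a/x)$ to $\Gamma$ for a fresh parameter $a$. Indeed, $\mathsf{Mon}$ and (Swap) give $\vec Q\bigwedge\Gamma\To\Eo x\vec Q(\bigwedge\Gamma\wedge\phi)$, where we take $x$ new. So the left rule for $\Eo$ applies.

\item[(T4)] Given a non-basic $\forall x\phi\in\Gamma$, append $\forall u$ to $\vec Q$ for a new inner variable $u$, and add $\phi(u/x)$ to $\Gamma$. If $\Gamma'$ is the new set, $\mathsf{Mon}$ gives $\bigwedge\Gamma\To\forall u\bigwedge\Gamma'$, and then $\vec Q\bigwedge\Gamma\To\vec Q\forall u\bigwedge\Gamma'$.

\item[(T5)] Given a non-basic $\exists x\phi\in\Gamma$, append $\exists u$, and add $\phi(u/x)$ and $\dep(\tp p,u)$ to $\Gamma$. Here $\tp p$ lists the free variables of $\exists x\phi$, or is one outer variable if there are none. Apply (Choice) and argue as in (T4).

\item[(T6)] Apply backwards one of the following rules, with fresh parameters or fresh outer variables, and add the new formulas to their respective sides: the left rule for a first-order sentence $\exists x\alpha\in\Gamma$; the right rule for a first-order sentence $\forall x\alpha\in\Delta$ or for $\Ao x\phi\in\Delta$; the rule $\forall\mathsf R^\downarrow$ or ${\to}\mathsf R^\downarrow$ for a non-basic member of $\Delta$. All formulas involved are outer, so the remark after \eqref{under} applies.
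\end{enumerate}
There are countably many tasks. Schedule them so that every task that becomes applicable is eventually carried out. From now on, $(\vec Q,\Gamma,\Delta)$ denotes the limit, whose prefix may be infinite. If $F=\FOTd$, the prefix stays empty.

\smallskip\noindent\emph{Step 2: the outer team.}
The outer formulas of $\Gamma$, together with $\Delta$, form a Henkin pair. Let $M$ be its model, and choose a closed term $\bar m$ naming each $m\in M$. For outer $\tp v$, put $R_{\tp v}=\{\tp c^M\mid(\tp v\neq\tp c)\in\Delta\}$. By (Pt) and Lemma \ref{term}, for outer first-order $\alpha(\tp v)$,
\begin{equation}\label{flat}
\alpha\in\Gamma\iff M\models\alpha(\tp m)\text{ for all }\tp m\in R_{\tp v}.
\end{equation}
Taking $\alpha=\neg(c=c)$ shows that $R_{\tp v}\neq\emptyset$. Taking $\alpha=(\tp w\neq\tp d)$ shows that $R_{\tp w}$ is the projection of $R_{\tp v}$. Lemma \ref{coherent} gives a nonempty team $X$ on $W$ with $X[\tp v]=R_{\tp v}$. By \eqref{flat}, an outer first-order formula is in $\Gamma$ iff $X$ satisfies it.

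\smallskip\noindent\emph{Step 3: Skolem functions.}
Let $\exists u_i$ occur in $\vec Q$. By (T5), we have $\dep(\tp p_i,u_i)\in\Gamma$, where $\tp p_i$ consists of outer variables and variables $u_j$ with $j<i$. For each tuple $\tp m$ from $M$, (Dep), (T2) and (T3) yield a closed $e$ with $(\tp p_i=\bar{\tp m}\supset u_i=e)\in\Gamma$. Choose one such $e$ and put $f_i(\tp m)=e^M$. By Lemma \ref{term}(2), the equality axioms and (T2),
\begin{equation}\label{pin}
\big(\tp p_i=\bar{\tp m}\supset u_i=\overline{f_i(\tp m)}\big)\in\Gamma.
\end{equation}

Let $Y$ consist of the assignments $s$ to $W\cup\{u_1,u_2,\dots\}$ such that $s{\restriction}W\in X$ and $s(u_i)=f_i(s(\tp p_i))$ for each existential $u_i$. Such assignments can be built by recursion along the prefix, with arbitrary values for the universal variables. Hence $Y{\restriction}W=X$. Moreover, $Y[\tp pu_j]=Y[\tp p]\times M$ whenever $u_j$ is universal and $\tp p$ consists of outer variables and variables preceding $u_j$.

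We claim that $Y$ satisfies every first-order $\alpha\in\Gamma$. Let $s\in Y$, and let $\vec Q'$ be a finite initial segment of $\vec Q$ binding the free inner variables of $\alpha$. Let $\beta$ be the conjunction of $\alpha$ and the formulas \eqref{pin} with $\tp m=s(\tp p_i)$, one for each existential $u_i$ in $\vec Q'$. All the conjuncts belong to some state $(\vec Q'\vec Q'',\Gamma',\Delta')$. Applying $\mathsf{Mon}$ with $n=0$ along $\vec Q''$, and then with $n=1$ along $\vec Q'$, we derive
\[
\textstyle\vec Q'\vec Q''\bigwedge\Gamma'\To\vec Q'\beta.
\]
The same holds for every later state, so the outer formula $\vec Q'\beta$ is not in $\Delta$. Hence it is in $\Gamma$, and by Step 2 it is true in $M$ under $s{\restriction}W$.

Instantiate each universal $u_j$ in $\vec Q'$ by $s(u_j)$, and choose witnesses for the existential variables so that $\beta$ holds. By induction on $i$, the conjuncts \eqref{pin} force the witness for $u_i$ to be $f_i(s(\tp p_i))=s(u_i)$. So $s$ satisfies $\alpha$, which proves the claim.

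\smallskip\noindent\emph{Step 4: $Y$ satisfies every $\chi\in\Gamma\cap\Sigma^\downarrow$.}
We use induction on \emph{size}, the number of logical constants outside first-order subformulas. A dependence atom is counted as larger than the right side of (Dep). The first-order case is Step 3. The cases of dependence atoms and of $\wedge,\sqcup,\Ao,\Eo$ follow from (T2) and (T3).

If $\chi=Qx\phi$, then $Y\models\phi(u/x)$ for the variable $u$ given by (T4) or (T5). This implies $Y\models\chi$; in the universal case we use $Y[\tp pu]=Y[\tp p]\times M$.

Let $\chi=\phi\vee\psi$. By (Split), (T2) and (T5), either $\phi$ or $\psi$ is in $\Gamma$, and we are done, or $\Gamma$ contains $\phi(\tp y/\tp v)$, $\psi(\tp z/\tp v)$ and $\tp v=\tp y\vee\tp v=\tp z$ for some $\tp y,\tp z$. In the second case $Y$ satisfies these three formulas. The subteams defined by $\tp v=\tp y$ and by $\tp v=\tp z$ cover $Y$. By downward closure they satisfy $\phi$ and $\psi$, respectively.

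In particular, $X$ satisfies the outer formulas in $\Gamma\cap\Sigma^\downarrow$, and hence $\Gamma_0$.

\smallskip\noindent\emph{Step 5: $X$ satisfies no $\chi\in\Delta\cap\Pi^\downarrow$.}
A \emph{guard} $\alpha$ is either absent or, if $F=L^\downarrow$, an outer first-order formula. Put $[\alpha]\chi=(\alpha\to\chi)$ and $X_\alpha=\{s\in X\mid s\models\alpha\}$. For an absent guard, put $[\alpha]\chi=\chi$ and $X_\alpha=X$, and omit $\alpha$ from the formulas below. We show by induction on the size of $\chi\in\Pi^\downarrow$ that, for all guards,
\[
[\alpha]\chi\in\Delta\ \Longrightarrow\ X_\alpha\not\models\chi.
\]
The following sequents are derivable by (MP), ${\to}\mathsf I$, $\mathsf{Mon}$ and the base calculus, with $x$ not free in $\alpha$. For the first one, (Pt) reduces $\alpha\supset\beta,\alpha\To\beta$ to the case of sentences.
\[
\begin{array}{ll}
\alpha\supset\beta\To[\alpha]\beta, &\quad [\alpha]\chi_1,[\alpha]\chi_2\To[\alpha](\chi_1\wedge\chi_2),\\[2pt]
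{}[\alpha]\chi_i\To[\alpha](\chi_1\sqcup\chi_2), &\quad [\alpha]\psi(c/x)\To[\alpha]\Eo x\psi,\\[2pt]
\Ao x[\alpha]\psi\To[\alpha]\Ao x\psi, &\quad \forall x[\alpha]\psi\To[\alpha]\forall x\psi,\\[2pt]
(\alpha\wedge\phi)\to\psi\To[\alpha](\phi\to\psi). &
\end{array}
\]
If the succedent of a derivable sequent of outer formulas is in $\Delta$, then so is one of its antecedents. Together with Step 2 and Lemma \ref{term}, this settles the first-order case and the cases $\wedge,\sqcup,\Eo,\Ao$. A dependence atom can likewise be replaced by the right side of (Dep).

If $\chi=\forall x\psi$, then (T6) gives $[\alpha]\psi(u/x)\in\Delta$ for a fresh outer $u$. So $X_\alpha\not\models\psi(u/x)$. Since $X_\alpha[\tp vu]\subseteq X_\alpha[\tp v]\times M$, downward closure gives $X_\alpha\not\models\chi$.

If $\chi=\phi\to\psi$, then $((\alpha\wedge\phi)\to\psi)\in\Delta$. By (T6), we have $(\alpha\wedge\phi)(\tp y/\tp v)\in\Gamma$ and $(\tp y=\tp v\to\psi)\in\Delta$ for some outer $\tp y$. The induction hypothesis for $\psi$, with guard $\tp y=\tp v$, shows that $Z=X_{\tp y=\tp v}$ fails $\psi$. By Step 4 and downward closure, $Z\models(\alpha\wedge\phi)(\tp y/\tp v)$, and so $Z\models\alpha\wedge\phi$. Thus $Z\subseteq X_\alpha$ witnesses $X_\alpha\not\models\chi$.

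In particular $X\not\models\theta$, so $X$ refutes $\Gamma_0\To\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Soundness is given by Theorems \ref{soundG} and \ref{soundGd}. Suppose that $\Gamma\models\theta$, with $\Gamma\subseteq\Sigma$ and $\theta\in\Pi$. No nonempty team satisfies $\Gamma\cup\{\wn\theta\}\subseteq\Sigma$. By Theorem \ref{compact}, $\Gamma_0\To\theta$ is valid for some finite $\Gamma_0\subseteq\Gamma$. Apply Theorem \ref{weakG} or Theorem \ref{weakGd} to the appropriate fragment. Both proofs use only the symbols of the sequent and parameters.
\end{proof}

\begin{cor}
$\FOTd$ is axiomatized by the base calculus and the single scheme \textup{(Pt)}.
\end{cor}
\begin{proof}
No other axiom or rule of $\Gd$ has an instance within $\FOTd$.
\end{proof}

\begin{exmp}
Write $\dep(x)$ for the dependence atom with empty first argument, and let $\theta=\Eo y\Eo z(x\neq y\supset x=z)$. This formula of $\FOTd$ says that $x$ takes at most two values, so it is not flat. To derive $\dep(x)\vee\dep(x)\To\theta$, apply (Split). The two cases with premise $\dep(x)$ are immediate from (Dep) and (Pt). In the third case, $\mathsf{Mon}$ leaves the premises $\dep(u)$, $\dep(w)$ and $x=u\vee x=w$. By (Dep), we may assume $u=a$ and $w=a'$ for fresh parameters $a,a'$. Now $x\neq a\supset x=a'$ follows by (Pt) and first-order reasoning about sentences. The right rule for $\Eo$ gives $\theta$.
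\end{exmp}

\begin{rmk}
Each conclusion $\theta$ covered by \cite[Theorem 5.12]{KY} is equivalent to an explicitly given first-order formula $\theta_*$, so Theorem \ref{weakGd} covers it after adding the sound scheme $\theta_*\To\theta$. Our proof is independent of the normal form used there. That normal form relies on the equivalence of $\exists x\Ao y\phi(x,y,\tp z)$ and $\Ao y\exists x(\dep(\tp z,x)\wedge\phi)$ \cite[Lemma 5.5]{KY}, which holds only from left to right. For example, $\Ao y\exists x(\dep(x)\wedge x=y)$ is valid, while $\exists x\Ao y(x=y)$ fails in every model with at least two elements.
\end{rmk}

\section{Limits of axiomatization}\label{sec:lim}

Neither $\Sigma$ nor $\Pi$ can be used on both sides in Theorem \ref{main}. The sentence $\phi_\infty=\exists z\forall x\exists y(\dep(y,x)\wedge y\neq z)$ defines infinity \cite{Vaa}. For a first-order sentence $\alpha$, both $\models\phi_\infty\vee\alpha$ and $\wn\phi_\infty\models\alpha$ say that $\alpha$ holds in all finite models. By Trakhtenbrot's theorem, this condition is not recursively enumerable. Valid sentences are elementary, so it also follows that no effective calculus covers every $\D$-formula that happens to be elementary. A syntax such as $\FOTd$ for the conclusions is therefore unavoidable.

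We now show that not even a single non-elementary conclusion can be added. Suppose that a sound calculus with finite derivations provides a countable countermodel whenever a countable set $\Gamma\subseteq L$ does not derive $\theta$. Then $\theta$ satisfies condition (3) below. The proof is an argument in the style of Lindstr\"om's theorem, based on Fact \ref{resp}.

\begin{theorem}\label{optimal}
Let $(L,E)$ be a standard pair and $\theta\in L$. The following are equivalent.
\begin{enumerate}
\item $\theta$ is equivalent to a formula of $E$.
\item $\theta$ is elementary.
\item For every countable $\Gamma\subseteq L$, in any vocabulary, either a finite subset of $\Gamma$ entails $\theta$, or some team of a countable model satisfies $\Gamma$ but not $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) follows from Section \ref{sec:expr} and the closure properties of $L$. For (1)$\Rightarrow$(3), take $\theta\in E$ and apply Theorem \ref{compact} to $\Gamma\cup\{\wn\theta\}$.

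Assume (3). Let $\sigma(R)$ be the ESO translation of $\theta(\tp v)$, in a finite vocabulary $\tau$ containing $R$. Let $\Phi$ be the set of first-order $\tau$-sentences that follow from $\sigma\wedge\exists\tp xR\tp x$.

For every recursive sequence of $\tau$-formulas $\eta_0(x,\tp y),\eta_1(x,\tp y),\dots$, take a new function symbol $g$ and the axioms
\[
\forall\tp y\Big(\exists x\bigwedge_{i\leq n}\eta_i(x,\tp y)\supset\bigwedge_{i\leq n}\eta_i(g(\tp y),\tp y)\Big)\qquad(n\in\mathbb N).
\]
Let $S$ be the countable set of all these axioms. The $\tau$-reduct of any model of $S$ is recursively saturated. On the other hand, every $\tau$-model expands to a model of any given finite subset of $S$: let $g$ choose a witness for the longest satisfiable conjunction among the finitely many relevant ones.

If $L=\D\oplus\FOTd$, let $\rho=R\tp v$. Otherwise let $\rho=R\tp v\wedge\Ao\tp y(\neg R\tp y\sqcup\tp y\subseteq\tp v)$. Then $\Gamma=\Phi\cup S\cup\{\rho\}$ is a countable subset of $L$.

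Suppose that a nonempty team $X$ of a countable model $M$ satisfies $\Gamma$. Since $M\models\Phi$, the $\tau$-theory of $M$ is consistent with the matrix of $\sigma$. By Fact \ref{resp}, $M\models\sigma$. By the choice of $\rho$, either $X[\tp v]=R^M$, or $X[\tp v]\subseteq R^M$ and $\theta$ is downward closed. So $X\models\theta$.

Now (3) gives finite sets $\Phi_0\subseteq\Phi$ and $S_0\subseteq S$ with $\Phi_0\cup S_0\cup\{\rho\}\models\theta$. Any $\tau$-model of $\Phi_0$ with $R$ nonempty expands to a model of $S_0$, in which the team with $X[\tp v]=R^M$ satisfies $\rho$, and hence $\theta$. Conversely, if a nonempty team $X$ satisfies $\theta$, then $(M,X[\tp v])\models\Phi_0$. Thus $\bigwedge\Phi_0$ defines $\theta$.
\end{proof}

One might expect that elementarity already follows if the relation $\Gamma\models\theta$ is compact and recursively enumerable. This is false. We use Shelah's theorem on the quantifier ``is an endless linear order of cofinality $\kappa$'' \cite{She}, in the form proved in \cite[Section 4]{CZ}. For first-order logic with this quantifier, satisfiability of a theory does not depend on the infinite regular cardinal $\kappa$, compactness holds, and the unsatisfiable sentences are recursively enumerable.

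\begin{prop}\label{cof}
There is a non-elementary $\D$-sentence $\theta$ such that $\{\phi\in\Sigma\mid\phi\models\theta\}$ is recursively enumerable, and every countable $\Gamma\subseteq\Sigma$ that entails $\theta$ has a finite subset that does.
\end{prop}
\begin{proof}
Let $\lambda$ say that $<_1$ and $<_2$ are linear orders of the universe without a last element. Equality of their cofinalities is ESO \cite[Lemma 2.3]{CZ}. So there is a $\D$-sentence $\theta$ saying that if $\lambda$ holds, the cofinalities are equal. It holds in all countable models, but fails when the order types are $\omega_1$ and $\omega_1+\omega$. By the L\"owenheim--Skolem theorem it is not elementary.

Let $T_\Gamma$ be the theory from the proof of Theorem \ref{compact}. By Lemma \ref{coherent}, $\Gamma\not\models\theta$ iff, for some regular $\kappa$, the theory
\[
T_\Gamma\cup\{\lambda,\ \mathrm{cf}({<_1})=\kappa,\ \mathrm{cf}({<_2})\neq\kappa\}
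\]
has a model. By Shelah's theorem we may fix $\kappa=\omega$, and both claims follow.
\end{proof}

\section{Conclusion and open problems}

We have axiomatized the elementary consequences of the enriched dependence, independence and inclusion logics, each within its own language. These calculi are restrictions of two calculi for ESO premises and USO conclusions. By Theorem \ref{optimal}, the elementary conclusions are, within the three logics, exactly those for which completeness with countable countermodels is possible.

Two questions remain. First, we have not characterized the ESO formulas $\theta$ for which the relation $\Gamma\models\theta$ is compact and recursively enumerable when uncountable countermodels are allowed. By Proposition \ref{cof}, they properly include the elementary ones. Second, Theorem \ref{union} concerns arbitrary unions. Closure under finite unions is strictly weaker, as the property of being bounded in a linear order shows. We do not know a natural syntax for the elementary team properties that are closed under finite unions.

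\end{document}
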